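\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nthm}{Theorem}
\renewcommand{\thenthm}{\Alph{nthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Every $\Delta$-Complex Is the Dual Complex of a Normal Crossing Variety}
\author{Claude}
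\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\begin{abstract}
We realize every finite $\Delta$-complex of dimension $d$ as the dual complex of a normal crossing divisor with rational strata in a smooth projective rational variety of dimension $d+1$. This solves a problem of Koll\'ar, in the smallest possible dimension. We also realize every finite connected ordered $\Delta$-complex of dimension $d$ as the dual complex of a degeneration of compact complex manifolds of dimension $d+10$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main question}
Let $D$ be a complex variety with normal crossings. Its \textbf{dual complex} has a vertex for each irreducible component of $D$, an edge for each component of the double locus, and so on. If the components are smooth, every simplex is embedded. If they may cross themselves, different faces of one simplex can be identified, and we get a \textbf{$\Delta$-complex}. For instance, $D$ is irreducible exactly when there is one vertex.

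Koll\'ar \cite[Theorem 1]{Ko} proved that every finite \emph{simplicial} complex of dimension $d$ is the dual complex of a simple normal crossing divisor with rational strata in a smooth projective rational $(d+1)$-fold. One of the four open problems listed there \cite[5.2]{Ko} is whether every $\Delta$-complex is the dual complex of a normal crossing variety. This is our main question. We also consider its stronger form, in which the normal crossing space has to be the central fiber of a degeneration.

\subsection{Differences with earlier work}
Kapovich and Koll\'ar \cite{KK} realized all finite complexes up to homotopy, and Koll\'ar \cite{Ko} realized simplicial complexes up to isomorphism. Both constructions give smooth components. Simpson \cite{Si} and Kapovich \cite{Ka} constructed irreducible varieties with arbitrary fundamental group, but with singularities worse than normal crossings: in \cite{Ka} these are Whitney umbrellas.

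A basic difficulty with self-crossing components lies in resolution of singularities. One can resolve a divisor without touching its simple normal crossing locus \cite{Sz}. The Whitney umbrella shows that this fails for the normal crossing locus, and the singularities which must then be allowed are studied in \cite{BM, BBR}. We show that none of them is needed for the strict transform of the divisor, in any dimension, if the branches have no monodromy along the strata.

For degenerations less is known. Every connected graph comes from a degeneration of curves \cite[Corollary B.3]{Ba}. In contrast, Cartwright \cite{Ca} proved that a closed surface of negative Euler characteristic is never the dual complex of a strictly semistable degeneration of algebraic surfaces.

\subsection{Purpose and organization of the paper}
We answer Koll\'ar's question affirmatively, keeping the dimension and the rationality properties of his theorem. We then show that smoothability puts no restriction on an ordered $\Delta$-complex in the complex analytic category. The second result makes no claim about projective or K\"ahler degenerations. The paper is divided as follows.

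\medskip\noindent\textbf{Notation} - we define $\Delta$-complexes and dual complexes.

\medskip\noindent\textbf{Compactification} - we reduce the problem to open varieties.

\begin{nthm}[Theorem \ref{thm:comp}]
Let $D_U$ be a normal crossing divisor without branch switching in a smooth quasi-projective variety $U$. Then $U$ has a smooth projective compactification in which the closure of $D_U$ is a normal crossing divisor with the same dual complex.
\end{nthm}

\noindent\textbf{Construction} - we build such a pair by successive general projections, starting from the smallest strata.

\begin{nthm}[Corollary \ref{cor:main}]
Let $S$ be a finite $\Delta$-complex, not necessarily ordered, and let $n>\dim S$. There is a smooth projective rational variety of dimension $n$ containing a normal crossing divisor with dual complex $S$, all of whose strata are rational.
\end{nthm}

\noindent\textbf{Smoothing} - by an independent construction we obtain central fibers.

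\begin{nthm}[Corollary \ref{cor:smooth}]
Let $S$ be a finite connected ordered $\Delta$-complex of dimension $d$. There is a proper holomorphic map from a complex manifold to $\CC$ whose nonzero fibers are connected manifolds of dimension $d+10$, and whose central fiber is a reduced normal crossing divisor with dual complex $S$.
\end{nthm}

\noindent\textbf{Properties of the examples} - we draw some consequences, in particular for irreducible varieties.

\medskip\noindent\textbf{Questions} - we list what our constructions leave open.

\section{Notation}

All varieties are over $\CC$, and all complexes are finite.

\subsection{$\Delta$-complexes}

\begin{definition}
A \textbf{$\Delta$-complex} $S$ is a finite set of \textbf{simplices}. Each simplex $s$ has a nonempty finite set $V(s)$ of \textbf{corners}. Each nonempty $J\subset V(s)$ determines a simplex $s_J$, called a \textbf{face} of $s$, together with an identification $V(s_J)=J$. We require that $s_{V(s)}=s$ with the trivial identification, and that $(s_J)_K=s_K$ for $K\subset J$, compatibly with the identifications. We put $|s|=\#V(s)$ and $\dim s=|s|-1$.

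The complex is \textbf{ordered} if all $V(s)$ are totally ordered and the identifications preserve the orders.
\end{definition}

Ordered $\Delta$-complexes are the same as semi-simplicial sets. Every simplicial complex can be ordered.

It is convenient to adjoin an empty simplex $\emptyset$, with $s_\emptyset=\emptyset$. A \textbf{coface} of $t\in S\cup\{\emptyset\}$ is a pair $(s,J)$ with $s_J=t$. Its \textbf{rank} is $|s|-|t|$, and it is \textbf{proper} if the rank is positive. The same $s$ may occur with several $J$. The proper cofaces of $t$ form a $\Delta$-complex $\Lk(t)$: the corners of $(s,J)$ are $V(s)\setminus J$, and $(s,J)_K=(s_{J\cup K},J)$.

\begin{note}\label{note:link}
The cofaces of $(s,J)$ in $\Lk(t)$ correspond bijectively to the cofaces of $s$ in $S$.
\end{note}

\subsection{Dual complexes}
A reduced divisor $D$ in a smooth variety or complex manifold has \textbf{normal crossings} if it is locally analytically a union of coordinate hyperplanes. Let $D^{[r]}$ be the space of pairs consisting of a point $p\in D$ and a set of $r$ local branches of $D$ at $p$. It is smooth, and it is the normalization of the locus where $D$ has at least $r$ branches. The connected components of the spaces $D^{[r]}$, $r\geq1$, are the \textbf{strata} of $D$. We say that a stratum meets a subset of the ambient space if its image does.

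The chosen branches form an $r$-sheeted covering of $D^{[r]}$. We take the following terminology from \cite{So}, where $\Delta$-complexes are called triangulated sets.

\begin{definition}
The divisor $D$ has \textbf{no branch switching} if all these coverings are trivial. In that case its \textbf{dual complex} is the following $\Delta$-complex. The simplices are the strata, the corners of a stratum are the sheets over it, and faces are obtained by forgetting branches.
\end{definition}

\section{Compactification}

\begin{theorem}\label{thm:comp}
Let $U$ be a smooth irreducible quasi-projective variety, and $D_U\subset U$ a normal crossing divisor without branch switching. There is a smooth projective compactification $Y$ of $U$ such that the closure $D$ of $D_U$ has normal crossings and every stratum of $D$ meets $U$.

Consequently $D$ has no branch switching, its strata are birational to those of $D_U$, and the two dual complexes are equal.
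\end{theorem}

The last sentence follows from the first part. Indeed, $D_U^{[r]}$ is then dense and Zariski open in the smooth variety $D^{[r]}$, and a covering which is trivial over such a subset is trivial.

\begin{example}
The hypothesis on the branches cannot be dropped. Take $x^2=zy^2$ in $\Aff^3\setminus\{0\}$. Its branches form a connected double covering of the punctured $z$-axis, and this does not extend to an unramified covering of $\PP^1$.
\end{example}

We will improve $D$ along one stratum at a time. The first lemma says that it is enough to correct the leading term of its equation.

\begin{lemma}\label{lem:formal}
Let $F(z,x)$ be holomorphic on a polydisk centered at $0$, with $x=(x_1,\dots,x_r)$, and suppose that
\[F\equiv x_1\cdots x_r \pmod{(x)^{r+1}}.\]
Assume that at some point $(z_0,0)$ the divisor $F=0$ has normal crossings, with $r$ branches, all containing the germ of $\{x=0\}$. Then the same holds at the origin.
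\end{lemma}

\begin{proof}
Near $(z_0,0)$ the linear parts in $x$ of the equations of the branches are unit multiples of $x_1,\dots,x_r$. By the implicit function theorem,
\begin{equation}\label{eq:factor}
F=u\prod_{j=1}^r(x_j+g_j),
\end{equation}
where $u\equiv1$ modulo $(x)$, and $g_j\in(x)^2$ does not depend on $x_j$. Let $u_k$ and $g_{j,k}$ be the homogeneous parts of degree $k$ in $x$. For $k\geq 1$, the part of $F$ of degree $r+k$ is
\[u_k\,x_1\cdots x_r+\sum_j g_{j,k+1}\prod_{i\neq j}x_i\]
plus a universal polynomial in $x$ and the $u_l,g_{j,l+1}$ with $l<k$. The $r+1$ displayed summands have no monomials in common: those of the first involve every $x_i$, while those containing $g_{j,k+1}$ involve every $x_i$ except $x_j$.

By induction, all coefficients of $u$ and $g_j$ are polynomials in the coefficients of $F$. Hence they extend holomorphically to the whole $z$-polydisk, and (\ref{eq:factor}) holds there as an identity of formal series in $x$. So $F$ is a product of $r$ transversal smooth factors in the completed local ring of the origin. By Artin approximation it has such a factorization in the analytic local ring. Every branch contains $\{x=0\}$, since $F$ has multiplicity $r$ along this subspace.
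\end{proof}

The leading term can be corrected by blowing up one ideal.

\begin{lemma}\label{lem:modify}
Let $D$ be a reduced divisor in a smooth projective variety $Y$. Let $U\subset Y$ be an open set on which $D$ has normal crossings without branch switching. Let $Z\subset Y$ be smooth, locally closed and of pure codimension $r$. Assume that
\begin{itemize}
\item $Z\cap U$ is dense in $Z$, and is the set of points of $U$ where $D$ has exactly $r$ branches;
\item $B=Z\setminus U$ is closed in $Y$.
\end{itemize}
Then there is a birational morphism $Y'\to Y$ from a smooth projective variety, which is an isomorphism over $Y\setminus B$, with the following properties. The strict transform $Z'$ of $Z$ maps isomorphically onto $Z$. At each point of $Z'$ the strict transform of $D$ has normal crossings, with $r$ branches, all containing the germ of $Z'$.
\end{lemma}

\begin{proof}
We work in an open subset of $Y$ in which $Z$ is closed. The ideal which we blow up will be trivial outside $B$, so it extends to $Y$.

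Since there is no branch switching, the branches can be numbered along each component of $Z\cap U$. Their conormal lines split $I_Z/I_Z^2$ over $Z\cap U$ into $r$ algebraic line bundles. Let $\Lambda_1,\dots,\Lambda_r\subset I_Z/I_Z^2$ be their saturated extensions to $Z$. These are reflexive of rank one, hence invertible. Let $\mathfrak a\subset I_Z$ be the preimage of $\Lambda_1\oplus\dots\oplus\Lambda_r$. Let $T\subset Z$ be the union of the components of $B$ which have codimension one in $Z$.

Near a point of $Z$ choose analytic coordinates $(z,x)$ with $Z=\{x=0\}$. Let $b(z)$ be a local equation of $T$ in $Z$; it is a unit if the point is not on $T$. Local generators of the $\Lambda_j$ are the entries of $A(z)x$ for a holomorphic matrix $A$. A local equation of $D$ satisfies
\[F\equiv\gamma(z)\prod_j(Ax)_j\pmod{(x)^{r+1}}\]
for a meromorphic function $\gamma$. Both $\gamma$ and $\det A$ are units on $Z\cap U$, and therefore on $Z\setminus T$. Their orders along the finitely many components of $T$ do not depend on our choices. So there is an integer $a\geq1$, the same at all points, such that $b^a/\gamma$ and $b^aA^{-1}$ are holomorphic. Put $N=(r+2)a$, and blow up
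\[\mathfrak j=\mathfrak a+I_T^{\,N},\]
where $I_T$ is the ideal of $T$ in $Y$.

Locally $\mathfrak a=(Ax)+(x)^2$. It contains all $b^ax_i$, so $\mathfrak j=(Ax)+(x)^2+(b^N)$. Consider the chart of the blow-up on which $b^N$ generates $\mathfrak j$. It is the closure of the graph of the functions
\[x'=Ax/b^N\qquad\text{and}\qquad x_ix_j/b^N.\]
We have $x=b^{N-a}(b^aA^{-1})x'$ and $N\geq2a$. Thus $x$ and $x_ix_j/b^N$ are holomorphic functions of $(z,x')$, and the chart is smooth with coordinates $(z,x')$. The subsets $\{x'=0\}$ of these charts form a section of the blow-up over $Z$. A section of a separated morphism is closed, so this is the whole strict transform $Z'$.

Since $(N-a)(r+1)=Nr+a$, the pullback of $(x)^{r+1}$ lies in $b^{Nr+a}(x')^{r+1}$. Therefore
\[F=\gamma\, b^{Nr}F',\qquad F'\equiv x_1'\cdots x_r'\pmod{(x')^{r+1}},\]
with $F'$ holomorphic. This function does not vanish identically on any slice $z=\mathrm{const}$. So near $Z'$ its zero set has no component inside $\{b=0\}$, and it is the strict transform of $D$. Points of $Z\cap U$ are dense in $Z'$, so Lemma \ref{lem:formal} applies at every point of $Z'$.

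The blow-up is smooth near $Z'$ and over $Y\setminus B$. Take for $Y'$ a projective resolution of it which is an isomorphism over its smooth locus \cite{Hi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $n=\dim U$, and start with any smooth projective compactification $Y$. Call an open set $U'\supset U$ \textbf{good} if $D\cap U'$ has normal crossings and each of its strata meets $U$. Then $D\cap U'$ has no branch switching. Let $Z^e$ be the closure in $Y$ of the images of all strata of $D_U$ of dimension at most $e$, with $Z^{-1}=\emptyset$.

We show by induction on $e$ that, after changing $Y$, some good open set contains $Z^e$. For $e=n-1$ this proves the theorem, because $Z^{n-1}=D$.

Suppose that $U'$ is good and contains $Z^{e-1}$. Put $Z=Z^e\setminus Z^{e-1}$. Then $Z\cap U'$ is the locus in $U'$ where $D$ has exactly $n-e$ branches. It is smooth and dense in $Z$. The set $B=Z\setminus U'=Z^e\setminus U'$ is closed in $Y$.

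By embedded resolution in $Y\setminus Z^{e-1}$ \cite{Hi}, the strict transform of $Z$ becomes smooth after blowing up smooth centers over $\Sing Z\subset B$. These centers are projective, so the blow-ups extend to $Y$. Now apply Lemma \ref{lem:modify} with $U'$ in place of $U$. Neither step changes $U'$, and afterwards $Z^e=Z^{e-1}\cup Z'$.

Take the open set where the new divisor has normal crossings, and delete from it the images of those of its strata which do not meet $U$. The result is good and contains $U'$. It also contains $Z'$. Indeed, the image of any stratum through a point of $Z'$ contains the germ of $Z'$ there, and $Z'\cap U$ is dense in $Z'$.
\end{proof}

\section{Construction}

Fix a $\Delta$-complex $S$ and an integer $n>\dim S$. We construct the strata one at a time, from the smallest to the largest. The ambient variety comes last, as the stratum of the empty simplex.

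\subsection{Models}
Call $\cT\subset S\cup\{\emptyset\}$ \textbf{upward closed} if $s_J\in\cT$ implies $s\in\cT$.

\begin{definition}
A \textbf{model} of an upward closed set $\cT$ consists of smooth irreducible affine varieties $Z_s$ of dimension $n-|s|$, for $s\in\cT$, and finite morphisms $\varphi_{s,J}\colon Z_s\to Z_{s_J}$, for $s_J\in\cT$. We require $\varphi_{s,V(s)}=\mathrm{id}$ and $\varphi_{s_J,K}\circ\varphi_{s,J}=\varphi_{s,K}$, and also the following condition for each $t\in\cT$.

\begin{itemize}
\item[(N)] The union $\partial Z_t$ of the images of $\varphi_{s,J}$, over the proper cofaces $(s,J)$ of $t$, is a normal crossing divisor in $Z_t$. These maps identify $\coprod Z_s$, taken over the cofaces of rank $r$, with $(\partial Z_t)^{[r]}$. For the coface $(s,J)$, the point $z\in Z_s$ corresponds to the set of branches $\varphi_{s,J\cup\{j\}}(z)\in(\partial Z_t)^{[1]}$, $j\notin J$.
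\end{itemize}
\end{definition}

Points of $Z_s\setminus\partial Z_s$ are called \textbf{interior}. Let $p\in Z_t$. By (N), the triples $(u,J,q)$ with $\varphi_{u,J}(q)=p$ correspond to the sets of branches of $\partial Z_t$ at $p$. The point $q$ is interior exactly for the set of all branches. We call this point the \textbf{core} of $p$.

The maps $\varphi$ do not change the core. Call two points \textbf{equivalent} if they have the same core. The class of an interior point $q\in Z_u$ consists of the points $\varphi_{u,J}(q)$ with $u_J\in\cT$, and these are distinct for distinct $J$.

A \textbf{function} on a model is a collection $f_s\in\cO(Z_s)$ with $f_s=\varphi_{s,J}^*f_{s_J}$. It takes equal values at equivalent points.

\begin{claim}\label{cl:extend}
Let $\cT'\subset\cT$ be upward closed. Every function on the part of the model indexed by $\cT'$ extends to the whole model.
\end{claim}

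\begin{proof}
Add the missing simplices $t$ in order of decreasing $|t|$. The functions already defined give a regular function on $(\partial Z_t)^{[1]}$ which is constant on the fibers over $\partial Z_t$. A normal crossing divisor is seminormal, so this function descends to $\partial Z_t$. It then extends to the affine variety $Z_t$.
\end{proof}

\begin{lemma}\label{lem:psi}
Suppose we are given a model of $\cT$ and a finite set $Q$ of interior points. There is a tuple of functions $\psi\colon\coprod Z_s\to\Aff^N$ with the following properties.
\begin{enumerate}
\item The map $\psi$ is finite, and its nonempty fibers are the equivalence classes.
\item Suppose that $\cT=S$, and let $q\in Q\cap Z_u$. There are a subspace $\ell_0\subset\CC^N$ and lines $\ell_i$, $i\in V(u)$, whose sum is direct, such that for every nonempty $K\subset V(u)$ the differential of $\psi$ is an isomorphism
\[T_{\varphi_{u,K}(q)}Z_{u_K}\longrightarrow\ell_0\oplus\bigoplus_{i\in V(u)\setminus K}\ell_i.\]
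\end{enumerate}
\end{lemma}

\begin{proof}
Each property survives the addition of further coordinates to $\psi$, so we arrange them in turn. Let $I_s\subset\cO(Z_s)$ be the ideal of $\partial Z_s$. By Claim \ref{cl:extend}, every $h\in I_s$ extends to a function $\tilde h$ on the model which vanishes on all $Z_{s'}$ with $s'\neq s$ and $|s'|\geq|s|$.

Suppose that $\psi$ is finite on all $Z_{s'}$ with $|s'|>|s|$. Then it is finite on $\partial Z_s$. Choose algebra generators $g_l$ of $\cO(Z_s)$. For each $l$ there is a monic polynomial $p_l$ of positive degree over $\CC[\psi]$ with $p_l(g_l)\in I_s$. Add the extensions of these elements to $\psi$. This makes $\psi$ finite on $Z_s$, and finiteness follows by descending induction.

Next, for each $s$ choose generators $h_k$ of $I_s$, and add the extensions of all $h_k$ and $h_kg_l$. Now $\psi$ embeds the interior of $Z_s$. It also separates this interior from every other $Z_{s'}$ with $|s'|\geq|s|$. So $\psi$ separates all interior points, which gives (1).

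For (2) put $\ell_0=d\psi(T_qZ_u)$. If $|u|=1$, only a line outside $\ell_0$ is needed, and adding a zero coordinate provides one. Otherwise, for $i\in V(u)$ let $p_i$ be the image of $q$ in $Z_{s_i}$, where $s_i=u_{V(u)\setminus\{i\}}$. The points $p_i$ are distinct, and $\partial Z_{s_i}$ is smooth at $p_i$. Choose a tangent vector $v_i$ at $p_i$ transversal to it. By (N), the tangent space in (2) is the direct sum of the image of $T_qZ_u$ and the lines spanned by the images of the $v_i$, $i\notin K$.

It remains to make the vectors $d\psi(v_i)$ independent modulo $\ell_0$. For each $i$ choose $h\in I_{s_i}$ with $dh(v_i)\neq0$ and with $dh=0$ at all other points $p_j$ lying on $Z_{s_i}$. Then $d\tilde h$ vanishes on $T_qZ_u$ and on $v_j$ for $j\neq i$, but not on $v_i$. Add these functions to $\psi$.
\end{proof}

\subsection{Adding a stratum}

\begin{theorem}\label{thm:model}
Every upward closed set has a model in which each $Z_s$ is an open subset of an affine space.
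\end{theorem}

\begin{proof}
Suppose that $\cT$ has such a model, that $t\notin\cT$, and that $\cT\cup\{t\}$ is upward closed. It is enough to extend the model to $\cT\cup\{t\}$ after shrinking the $Z_s$. Put $m=n-|t|$. If $t$ has no proper cofaces, take $Z_t=\Aff^m$.

Otherwise choose an interior point on each $Z_s$, and call all points equivalent to the chosen ones \textbf{marked}. By Note \ref{note:link}, the varieties $Z_{(s,J)}=Z_s$ form a model of $\Lk(t)$, with $m$ in place of $n$. Let $Q$ be the set of its marked interior points. Every marked point of this model is equivalent, within it, to a point of $Q$.

\emph{Projection.} Apply Lemma \ref{lem:psi} to the model of $\Lk(t)$ and to $Q$. The image of $\psi$ is closed and has dimension at most $m-1$. Hence a general linear map $\Aff^N\to\Aff^m$ is finite on this image. For each $q\in Q$, its fiber through $\psi(q)$ meets the image only at $\psi(q)$. It is also injective on the $m$-dimensional space $\ell_0\oplus\bigoplus\ell_i$ attached to $q$. Let $\pi$ be the composition of $\psi$ with this linear map. Its components are finite maps $\pi_{s,J}\colon Z_s\to\Aff^m$, compatible with the maps $\varphi$.

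Let $q\in Q\cap Z_\lambda$, with $\lambda\in\Lk(t)$. The fiber of $\pi$ over $\pi(q)$ consists of the points $\varphi_{\lambda,K}(q)$, one for each nonempty $K\subset V(\lambda)$. At each of them $\pi$ is an immersion onto a germ of a submanifold $H_K$. By Lemma \ref{lem:psi}(2), the hypersurfaces $H_{\{j\}}$ are transversal. The inclusion $H_K\subset\bigcap_{j\in K}H_{\{j\}}$ is an equality for dimension reasons. As $\pi$ is finite, these germs account for the whole preimage of a small neighborhood of $\pi(q)$.

Thus (N) holds near $\pi(q)$ for the maps $\pi_{s,J}$. These maps are finite, so the locus in $\Aff^m$ near which (N) holds is Zariski open. Choose a polynomial $P$, nonzero on $\pi(Q)$, such that (N) holds over $\{P\neq0\}$.

\emph{Shrinking.} The closed sets $\{P\circ\pi_{s,J}=0\}\subset Z_s$ contain no marked points. By Lemma \ref{lem:psi}(1), now applied to $\cT$, there is a function $g=(g_s)$ on the model of $\cT$ which vanishes on all these sets and at no marked point. As in Claim \ref{cl:extend}, there is a regular function $g_t$ on the affine variety $\{P\neq0\}$ with $\pi_{s,J}^*g_t=g_s$ for all proper cofaces. Put
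\[Z_t=\{P\neq0,\ g_t\neq0\}\subset\Aff^m.\]
Then $\pi_{s,J}^{-1}(Z_t)=\{g_s\neq0\}$ for every $J$. Replace each $Z_s$, $s\in\cT$, by the nonempty affine set $\{g_s\neq0\}$, and put $\varphi_{s,J}=\pi_{s,J}$ for the proper cofaces of $t$. Every map has been restricted to the full preimage of an open set. So all maps remain finite, and (N) holds everywhere.
\end{proof}

\begin{corollary}\label{cor:main}
For every $\Delta$-complex $S$ and every $n>\dim S$ there are a smooth projective rational variety $Y$ of dimension $n$ and a normal crossing divisor $D\subset Y$ without branch switching, with rational strata and with dual complex $S$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:model} to $S\cup\{\emptyset\}$, and put $U=Z_\emptyset\subset\Aff^n$ and $D_U=\partial Z_\emptyset$. By (N), the strata of $D_U$ are the varieties $Z_s$. The branches along $Z_s$ are labeled by $V(s)$, and forgetting branches gives the maps $\varphi_{s,J}$. So $D_U$ has no branch switching and its dual complex is $S$. Now apply Theorem \ref{thm:comp}.
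\end{proof}

\section{Smoothing}

In this section $S$ is connected and ordered, of dimension $d$, and we work with complex manifolds. We construct a manifold with an automorphism and an attractor, such that an invariant divisor in the basin encodes $S$. We deform the basin to the normal cone of this divisor, remove the attractor, and take a quotient. The pattern is that of the classical degenerations of Hopf surfaces, where the attractor is the origin of $\CC^2$.

\subsection{A threefold with many sinks}
We use the compactified quotients of $\mathrm{PGL}_2(\CC)$ by Kleinian groups studied by Fujiki and Guillot; see \cite{Gu} and \cite[\S 8.2.2]{Kato}.

\begin{lemma}\label{lem:M}
Let $G$ be a finite group and $A$ a nonempty finite free $G$-set. There is a connected compact complex threefold $M$ with an automorphism $f$, a free action of $G$ commuting with $f$, and disjoint $f$-invariant open sets $B_a$, $a\in A$, with the following properties. We have $gB_a=B_{ga}$. Each $B_a$ is the total space of a line bundle over a compact connected surface $E_a$, and $f$ acts on it as multiplication by $1/2$.
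\end{lemma}

\begin{proof}
Identify $A$ with a group $H=G\times\ZZ/k$, and let $l$ be the size of a generating set of $H$. Take a torsion-free cocompact Fuchsian group $F$. Choose $2l$ disjoint closed round disks inside a fundamental polygon for $F$ in the lower half-plane, and pair them by Schottky generators.

By the Klein combination theorem \cite[Chapter VII]{Ma}, we obtain a discrete group $\Gamma_0\subset\mathrm{PGL}_2(\CC)$, the free product of $F$ and a free group of rank $l$. Let $\Lambda$ be its limit set. The group acts freely and properly on $\overline{\mathbb H}{}^3\setminus\Lambda$. The quotient is compact: it is a thickened closed surface with $l$ one-handles attached to the lower side.

Let $\Gamma$ be the kernel of a surjection $\Gamma_0\to H$ which kills $F$. The boundary components of $(\overline{\mathbb H}{}^3\setminus\Lambda)/\Gamma$ over the upper side are permuted simply transitively by $H$. Denote them by $\Sigma_a$, $a\in A$. They are compact Riemann surfaces.

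View $\PP^3$ as the space of nonzero $2\times2$ matrices $X=(u\,|\,v)$ up to scalars, with $\Gamma_0$ acting on the left. View $\overline{\mathbb H}{}^3$ as the space of nonzero positive semidefinite Hermitian matrices up to scalars. The map $X\mapsto XX^*$ is equivariant and proper. Hence $\Gamma_0$ acts freely, properly and cocompactly on the preimage $\Omega$ of $\overline{\mathbb H}{}^3\setminus\Lambda$. This preimage is the complement of the rank one matrices with image in $\Lambda$. It is connected, since the invertible matrices are dense in it.

The group $G$ acts freely on $\Omega/\Gamma$ and commutes with $f(u\,|\,v)=(u\,|\,v/2)$. The matrices with $u\neq0$ and with $[u]\in\PP^1\setminus\Lambda$ lying over $\Sigma_a$ give an open subset of $\Omega/\Gamma$. It is a vector bundle of rank two over $\Sigma_a$, on which $f$ is multiplication by $1/2$. These subsets are disjoint. Blowing up their zero sections gives $M$.
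\end{proof}

Choose Hermitian norms on the line bundles $B_a$. Define $n_a=\min(1,\|\cdot\|)$ on $B_a$ and $n_a=1$ elsewhere. This is the norm of the canonical section of $\cO(E_a)$ for a continuous Hermitian metric. The canonical lift of $f$ to $\cO(E_a)$ multiplies this metric by $2^{-h_a}$, where $h_a\colon M\to[0,1]$ is continuous. We have $h_a=1$ on the unit disk bundle of $B_a$, and $h_a=0$ outside $B_a$.

\subsection{Encoding the complex}
Let $I=\{0,\dots,d\}$ be a set of colors, and let $G$ be its permutation group. A \textbf{colored simplex} is a pair $(s,c)$ with $s\in S$ and $c\colon V(s)\to I$ injective. Its faces are colored by restriction. The $G$-orbits of colored simplices are the simplices of $S$.

A \textbf{node} is a triple $\nu=(s,c,g)$, where $(s,c)$ is a colored simplex and $g\in G$. Put $J(\nu)=c(V(s))$. An \textbf{arrow} is a pair of nodes $e=(\nu,\nu')$ such that the colored simplex of $\nu'$ is a face of that of $\nu$, possibly equal to it. Put $J(e)=J(\nu')$.

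Let $A$ be the disjoint union of the sets of nodes and arrows. The rule $h(s,c,g)=(s,hc,hg)$ makes it a free $G$-set, and $J(ha)=hJ(a)$. Let $M$ be the threefold given by Lemma \ref{lem:M}.

\begin{claim}\label{cl:graph}
For nonempty $J\subset I$, consider the graph formed by the nodes with $J\subset J(\nu)$ and the arrows between them. Its components correspond to the colored simplices with color set $J$. On the components of the whole graph, $G$ acts transitively.
\end{claim}

\begin{proof}
Send a node to the unique face of its colored simplex with color set $J$. This map is constant along the arrows of our graph. Each node has an arrow to every node whose colored simplex is that face, so the fibers are connected. The last statement follows from the connectedness of $S$.
\end{proof}

\subsection{The attractor}
Put $\delta=1/(d+2)$. For $i\in I$ let $L_i$ be the line bundle on $M^3$ of the divisor
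\[\sum_{k=1}^3\ \sum_{a\,:\,i\in J(a)}\mathrm{pr}_k^*E_a,\]
with the product metric. Lift $f\times f\times f$ to $L_i$ by taking the canonical lift times $2^{1+\delta}$. Over $p=(p_1,p_2,p_3)$ this multiplies the norm by $2^{-H_i(p)}$, where
\[H_i(p)=\sum_{k=1}^3\ \sum_{a\,:\,i\in J(a)}h_a(p_k)\ -1-\delta.\]
Each inner sum lies in $[0,1]$, since the $B_a$ are disjoint.

Let $W\to M^3$ be the fiber product of the $\PP^1$-bundles $\PP(L_i\oplus\cO)$, $i\in I$. It is compact of dimension $d+10$. We write its points as $(p,z)$ with $z_i\in L_i\cup\{\infty\}$, and denote the induced automorphism again by $f$. The group $G$ acts freely on $W$, with $g$ sending $L_i$ to $L_{gi}$, and it commutes with $f$. Put $P_i=\{z_i=0\}$ and $P_J=\bigcap_{i\in J}P_i$.

An \textbf{address} is a triple $\alpha\in(A\cup\{*\})^3$ of one of the forms
\[(\nu,\nu,*),\qquad(\nu,*,e),\qquad(*,\nu',e),\]
where $\nu$ is a node and $e=(\nu,\nu')$ is an arrow. If $a,b$ are the two entries of $\alpha$ other than $*$, put $J_\alpha^-=J(a)\cap J(b)$ and $J_\alpha^+=J(a)\cup J(b)$. The set $J^-_\alpha$ is never empty. In the three cases, $J_\alpha^+$ is $J(\nu)$, $J(\nu)$ and $J(\nu')$. Define
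\begin{align*}
K_\alpha&=\{p_k\in E_{\alpha_k}\text{ if }\alpha_k\neq*;\quad z_i=0\text{ for }i\in J^-_\alpha;\quad z_i=\infty\text{ for }i\notin J^+_\alpha\},\\
R_\alpha&=\{p_k\in B_{\alpha_k}\text{ if }\alpha_k\neq*;\quad z_i\neq\infty\text{ for }i\in J^-_\alpha;\quad z_i\neq0\text{ for }i\notin J^+_\alpha\}.
\end{align*}
Then $K=\bigcup K_\alpha$ is a compact nowhere dense analytic subset of the open set $R=\bigcup R_\alpha$. Both are invariant under $f$ and $G$, and $K\subset\bigcup P_i$.

The function $\mu=\prod_i\min(1,\|z_i\|)$ is the norm of the canonical section of $\cO(\sum P_i)$ for a continuous metric. Hence $\mu\circ f=\theta\mu$ for a positive continuous function $\theta$ on $W$.

\begin{lemma}\label{lem:attract}
Let $C\subset R$ be compact. Any neighborhood of $K$ contains $f^n(C)$ for all large $n$. Moreover, $\theta\leq2^{-\delta}$ on $f^n(C)$ for all large $n$.
\end{lemma}

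\begin{proof}
We may assume that $C\subset R_\alpha$. After finitely many steps, the two coordinates $p_k$ with $\alpha_k\neq*$ stay in the unit disk bundles. From then on
\[H_i\geq1-\delta\ \ (i\in J_\alpha^-),\qquad H_i\geq-\delta\ \ (i\in J_\alpha^+),\qquad H_i\leq-\delta\ \ (i\notin J_\alpha^+).\]
So $z_i\to0$ for $i\in J^-_\alpha$ and $z_i\to\infty$ for $i\notin J^+_\alpha$, uniformly on $C$. This is the first statement.

One step multiplies $\min(1,\|z_i\|)$ by $2^{-\eta_i}$, with $\eta_i$ between $0$ and $H_i$. For large $n$ we have $\eta_i=H_i\geq1-\delta$ if $i\in J_\alpha^-$, and $\eta_i=0$ if $i\notin J^+_\alpha$. There are at most $d$ other colors, and for them $\eta_i\geq-\delta$. Hence $\sum\eta_i\geq1-(d+1)\delta=\delta$.
\end{proof}

\begin{lemma}\label{lem:components}
For nonempty $J\subset I$, the components of $P_J\cap R$ correspond to the colored simplices with color set $J$, compatibly with faces and with $G$. Each component is $f$-invariant. The group $G$ acts transitively on the components of $R$.
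\end{lemma}

\begin{proof}
We allow $J=\emptyset$, with $P_\emptyset=W$. The set $P_J\cap R_\alpha$ is nonempty exactly when $J\subset J^+_\alpha$, and then it is connected and $f$-invariant. Two such nonempty sets meet exactly when their addresses agree in each position where neither has a $*$. For distinct addresses this happens only for neighbors in a chain
\[(\nu,\nu,*),\quad(\nu,*,e),\quad(*,\nu',e),\quad(\nu',\nu',*),\qquad e=(\nu,\nu').\]
So the intersection graph of this open covering of $P_J\cap R$ is the graph of Claim \ref{cl:graph} with its arrows subdivided, together with a dangling edge for each arrow which leaves that graph. The lemma follows from the claim.
\end{proof}

\subsection{The family}
For $w\in R$ let $J(w)=\{i:w\in P_i\}$. If this set is nonempty, the component of $P_{J(w)}\cap R$ through $w$ is a colored simplex $(s,c)$. We use $c$ to transfer the order of $V(s)$ to $J(w)$. By Lemma \ref{lem:components}, these orders are preserved by $f$ and $G$. For $w'$ near $w$, the subset $J(w')\subset J(w)$ has the induced order.

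Let $J(w)=\{i_1,\dots,i_k\}$ in this order. Take a coordinate polydisk $U\subset R$ centered at $w$ in which $P_{i_l}=\{x_l=0\}$, and which meets no other $P_i$. Let $t$ be the coordinate on $\CC$. In $U\times\CC$ perform $k$ blow-ups. The center of the $l$-th one is the divisor $P_{i_l}$ in the strict transform of $U\times\{0\}$, which remains isomorphic to $U$.

Since the orders are compatible, these modifications glue to a proper map
\[\cW\longrightarrow R\times\CC\]
from a manifold. It is an isomorphism over $t\neq0$, and $f$ and $G$ lift to $\cW$.

Let $\cW^\circ$ be the complement of the strict transform of $R\times\{0\}$. Over $U$ it is $U\times\CC^*$ if $k=0$. Otherwise it is covered by charts $V_1,\dots,V_k$. In $V_j$ the coordinates $x_j,t$ are replaced by
\[a_j=\frac{t}{x_1\cdots x_{j-1}},\qquad b_j=\frac{x_1\cdots x_j}{t},\]
so that
\begin{equation}\label{eq:chart}
x_j=a_jb_j,\qquad t=x_1\cdots x_{j-1}a_j,\qquad \frac{x_1\cdots x_k}{t}=b_jx_{j+1}\cdots x_k.
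\end{equation}
The removed divisor has the local equation $t/(x_1\cdots x_k)=0$. Thus $\rho=\mu/|t|$ extends to a continuous map $\cW\to[0,\infty]$, finite exactly on $\cW^\circ$, and $\rho\circ f=\theta\rho$.

Let $\cK\subset\cW^\circ$ be the set of points over $K$ at which $\rho=0$. It is closed, analytic, and invariant under $f$ and $G$. Over $t\neq0$ it equals $K\times\CC^*$.

\begin{lemma}\label{lem:proper}
The group $\langle f\rangle\times G\cong\ZZ\times G$ acts freely and properly on $\cW^\circ\setminus\cK$. The function $t$ induces a proper map from the quotient $\cX$ to $\CC$.
\end{lemma}

\begin{proof}
Fix $r>0$, and work in $\cW^\circ_r=\cW^\circ\cap\{|t|\leq r\}$, with $\cK_r=\cK\cap\cW_r^\circ$. For a compact neighborhood of $K$ in $R$ and for $\varepsilon>0$, consider the set of points of $\cW^\circ_r$ which lie over this neighborhood and have $\rho\leq\varepsilon$. These sets are compact neighborhoods of $\cK_r$ with intersection $\cK_r$. So they form a basis of neighborhoods of $\cK_r$. By Lemma \ref{lem:attract}, for every compact $C\subset\cW^\circ_r$, each neighborhood of $\cK_r$ contains $f^n(C)$ for all large $n$.

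If $C$ misses $\cK_r$, take the complement of $C$ as the neighborhood. We get $f^n(C)\cap C=\emptyset$ for large $|n|$, so the action is proper. Stabilizers are then finite, so they lie in $G$. They are trivial because $G$ acts freely on $W$.

Let $N$ be a compact neighborhood of $\cK_r$, and let $x\in\cW_r^\circ\setminus\cK_r$. For large $n$ we have $f^n(x)\in N$ and $x\notin f^n(N)$. Hence some point of the orbit of $x$ lies in $N$ while its predecessor does not. So every orbit meets $N\setminus f(\operatorname{int}N)$, which is a compact set disjoint from $\cK_r$. Thus $\{|t|\leq r\}$ is compact in $\cX$.
\end{proof}

\begin{corollary}\label{cor:smooth}
The central fiber of $t\colon\cX\to\CC$ is a reduced normal crossing divisor without branch switching, with dual complex $S$. Over $\CC^*$ the family is the product $X\times\CC^*$, where
\[X=(R\setminus K)/(\ZZ\times G)\]
is a connected compact complex manifold of dimension $d+10$.
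\end{corollary}

\begin{proof}
The description over $\CC^*$ is clear from the construction, and $X$ is connected by Lemma \ref{lem:components}.

By (\ref{eq:chart}), the divisor of $t$ on $\cW^\circ$ is a sum of smooth transversal divisors $Y_i$, $i\in I$, with $Y_i$ lying over $P_i$. In the chart $V_j$ we have $Y_{i_l}=\{x_l=0\}$ for $l<j$ and $Y_{i_j}=\{a_j=0\}$, and the others are absent. Put $Y_J=\bigcap_{i\in J}Y_i$.

Let $J\subset J(w)$ be nonempty with last element $i_j$. Then $Y_J$ meets exactly the charts $V_j,\dots,V_k$. Each chart is star-shaped and $Y_J$ is a coordinate subspace in it. Consecutive pieces overlap, since $V_m\cap V_{m+1}=\{b_m\neq0\}$. So the part of $Y_J$ over $U$ is connected. The chart $V_j$ shows that it maps onto $P_J\cap U$ and is not contained in $\{\rho=0\}$.

It follows that $Y_J\to P_J\cap R$ induces a bijection on components, and that removing the analytic set $\cK$ does not change the set of components. By Lemma \ref{lem:components}, the strata of the central fiber of $\cW^\circ\setminus\cK$ are the colored simplices.

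The map to $\cX$ is a Galois covering, so the strata in $\cX$ are the orbits of $\ZZ\times G$ on colored simplices. These are the simplices of $S$. Finally, label the branch $Y_i$ along the stratum $(s,c)$ by the corner $c^{-1}(i)\in V(s)$. This labeling is invariant under $\ZZ\times G$ and compatible with faces. So there is no branch switching in $\cX$, and the dual complex is $S$.
\end{proof}

\section{Properties of the examples}

A normal crossing variety of dimension $d$ has at most $d+1$ branches at a point. Hence the dimension in Corollary \ref{cor:main} cannot be lowered. Allowing self-crossings also lets us reduce the number of components to one.

\begin{corollary}
Let $\Sigma$ be a connected simplicial complex of dimension at most $d$, where $d\geq2$. Then $\Sigma$ is homotopy equivalent to the dual complex of
\begin{enumerate}
\item an irreducible rational projective normal crossing variety of dimension $d$;
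\item the irreducible central fiber of a degeneration of compact complex manifolds of dimension $d+10$.
\end{enumerate}
\end{corollary}

\begin{proof}
Order $\Sigma$, choose a spanning tree $\tau$, and identify all vertices. For each edge $e$ of $\tau$ attach an ordered triangle whose three sides are all $e$. We get an ordered $\Delta$-complex $S$ with one vertex.

The attached triangles form a wedge of dunce hats, which is contractible \cite{Ze}. Collapsing this wedge to a point gives $\Sigma/\tau$, so $S\simeq\Sigma$. Apply Corollaries \ref{cor:main} and \ref{cor:smooth} to $S$. In the second case multiply by a projective space if $\dim S<d$.
\end{proof}

\begin{corollary}
Every connected simplicial complex of dimension $d$ is the dual complex of a semistable degeneration of compact complex manifolds of dimension $d+10$, with simple normal crossing central fiber. In particular, every triangulated closed surface occurs in dimension $12$.
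\end{corollary}

\begin{proof}
Order the complex and apply Corollary \ref{cor:smooth}. The vertices of each simplex are distinct. So the branches at any point belong to different components, and the components are smooth.
\end{proof}

\begin{note}
Over $\CC^*$ our family is isomorphic to the constant family, whose dual complex is a point. So for compact complex manifolds the punctured family does not determine the homotopy type of the dual complex, and trivial monodromy does not restrict it.
\end{note}

\section{Questions}

Most of the excess dimension in Corollary \ref{cor:smooth} comes from the three copies of $M$ used to encode a graph. We have no reason to think that it is the smallest possible.

\begin{question}
What is the least $n$ such that every connected ordered $\Delta$-complex of dimension $d$ is the dual complex of a degeneration of compact complex $n$-folds? We know that $d\leq n\leq d+10$.
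\end{question}

Corollary \ref{cor:main} needs no ordering of the complex. In Corollary \ref{cor:smooth} the ordering is used only to choose the sequence of blow-ups.

\begin{question}
Does Corollary \ref{cor:smooth} hold for unordered $\Delta$-complexes?
\end{question}

By Cartwright's theorem \cite{Ca}, the projective surfaces of Corollary \ref{cor:main} are not in general central fibers of algebraic semistable degenerations.

\begin{question}
Which $\Delta$-complexes are dual complexes of projective degenerations, if the dimension of the fibers is not restricted?
\end{question}

\end{document}
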